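\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\operatorname{E}}
\newcommand{\dcov}{\operatorname{dcov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\toD}{\overset{\mathcal D}{\longrightarrow}}

\title{Distance covariance of long-range dependent time series:\\ all memory parameters and exact moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the empirical distance cross-covariance of two independent subordinated Gaussian time series, for all transformations and all memory parameters. There are three regimes: a Gaussian limit at rate $\sqrt n$, a Gaussian limit of rank one on a critical line, and a non-Gaussian limit of rank one. In each regime we find a moment condition that is necessary and sufficient. In the last two regimes it is weaker than the existence of the means. This completes a theorem of Betken and Dehling. Away from the critical line we also remove Gaussian subordination. In particular, for regular processes the limit at rate $\sqrt n$ follows from a condition on two spectral densities, with no mixing rate. For general cross-covariances, no weaker condition on these densities suffices.
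\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that two stationary time series $(X_j)$ and $(Y_j)$ are observed at times $1,\dots,n$, and that we wish to test whether they are independent. The distance covariance of \citet{SRB} suits this purpose, because it vanishes only for independent random variables. In terms of the joint and marginal empirical characteristic functions, its sample version is
\[
\dcov_n(X,Y)=\iint\big|\varphi^{(n)}_{X,Y}(s,t)-\varphi^{(n)}_X(s)\varphi^{(n)}_Y(t)\big|^2w(s)w(t)\,ds\,dt,
\qquad w(s)=\frac1{\pi s^2}.
\]
To calibrate a test, one needs the order of magnitude and the limit distribution of this statistic under the hypothesis.

For i.i.d.\ observations with finite means, these were found by \citet{SRB}. Weakly dependent observations are treated by \citet{DMMW}, by \citet{Kroll} and, for kernel statistics, by \citet{DFG}. The long-range dependent (LRD) case was opened by \citet{BD}. They consider $X_j=G_1(\xi_j)$ and $Y_j=G_2(\eta_j)$ with finite means, where $\xi$ and $\eta$ are independent Gaussian sequences with LRD parameters $D_\xi$ and $D_\eta$. Their main theorem gives a Gaussian limit for the function inside the integral if $D_\xi,D_\eta>1/2$. It gives a non-Gaussian limit if $D_\xi+D_\eta<1$ and $G_1=G_2=\mathrm{id}$. It leaves open all other transformations when $D_\xi+D_\eta<1$, the line $D_\xi+D_\eta=1$, and the rest of the region $D_\xi+D_\eta>1$.

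Later limit theorems in Hilbert spaces cover part of what is missing, again for finite means. The central limit theorem of \citet{DZ}, like that of \citet{Arcones}, asks for summability of a power of the \emph{larger} of the two correlation functions. It therefore does not let the shorter memory of one series compensate for the longer memory of the other. The non-central limit theorem of \citet{DRZ} applies to the leading sum in the non-Gaussian regime if the spectral densities behave like powers. For products of increments of two independent fractional Brownian motions with a common Hurst index, three regimes are described by \citet{NZ}. For scalar functionals with regularly varying tails, \citet{SH} showed that Hermite limits can survive infinite variance.

In this paper we treat all transformations and all memory parameters, and we determine exactly which marginal distributions are admissible. The regime is decided by $r_1D_\xi+r_2D_\eta$, where $r_1,r_2$ are the Hermite ranks of the $\sigma$-fields generated by $G_1,G_2$. For the limit at rate $\sqrt n$, finite means are necessary. In the other regimes, the exact condition concerns a truncated mean of the product $(1+|X_0|)(1+|Y_0|)$. We assume no regularity of the tails or of $G_1,G_2$, and no spectral densities.

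We then ask how much of this depends on Gaussian subordination. The non-Gaussian limit needs only regularly varying covariances and scaling limits for the two partial sum processes. The limit at rate $\sqrt n$ needs only a trivial tail $\sigma$-field for one series, ergodicity of the other, and a second-order condition. Earlier central limit theorems for such products include those of \citet{RH}, for regression with linear LRD errors, and of \citet{Peligrad}, for absolutely regular Markov chains. Our proof uses the spectral form of martingale approximation, which goes back to the work of \citet{PW} and \citet{CC} on Fourier transforms.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:theorems} states the results for subordinated Gaussian series. Section~\ref{sec:hilbert} gives the results without subordination. Section~\ref{sec:outline} derives the main theorem from several auxiliary results. Standard tools and the remaining proofs are in the appendices.

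\section{Main results}

\subsection{Basic notations and outline of approach}\label{sec:notation}

Throughout, $X=(X_j)_{j\in\Z}$ and $Y=(Y_j)_{j\in\Z}$ are independent, strictly stationary, real-valued sequences, and neither $X_0$ nor $Y_0$ is almost surely constant. Hilbert spaces are real and separable. The letters $c,C$ denote positive constants that may change from line to line. Limits of families indexed by the lag $h\ge0$ are joint limits for any finite set of lags.

Let $\HH$ be the real Hilbert space of all $u\in L^2(\R,w(s)\,ds)$ with $u(-s)=\overline{u(s)}$. We identify $u\otimes v$ with the function $u(s)v(t)$. Define $\Phi(x)\in\HH$ by $\Phi(x)(s)=e^{isx}-1$. Since $\int(1-\cos sx)w(s)\,ds=|x|$, we have $\|\Phi(x)-\Phi(y)\|^2=2|x-y|$. Hence
\begin{equation}\label{eq:iso}
\Phi(x)\longmapsto\sqrt2\,\big(\one_{\{x>\,\cdot\,\}}-\one_{\{0>\,\cdot\,\}}\big)
\end{equation}
extends to a linear isometry from the closed span of $\Phi(\R)$ into $L^2(\R)$.

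For Hilbert space-valued sequences $U,V$, define the empirical cross-covariance
\[
C_{n,h}(U,V)=\frac1n\sum_{j=1}^{n-h}U_j\otimes V_{j+h}-\frac1{n(n-h)}\sum_{j=1}^{n-h}U_j\otimes\sum_{j=1}^{n-h}V_{j+h}
\]
for $0\le h<n$, and put $C_{n,h}=0$ for $h\ge n$. Our objects of study are
\[
\Delta_{n,h}=C_{n,h}\big(\Phi(X),\Phi(Y)\big),\qquad \dcov_n(X,Y;h)=\|\Delta_{n,h}\|^2 .
\]
In particular, $\Delta_{n,0}=\varphi^{(n)}_{X,Y}-\varphi^{(n)}_X\varphi^{(n)}_Y$. For $h\ge1$, the function used by \citet{BD} differs from $\Delta_{n,h}$ by $O(h/n)$ pointwise. This change is needed, since their function equals $-h/n$ at the origin, where the weight is not integrable.

Adding constants to $U$ or $V$ does not change $C_{n,h}$. If $\E|X_0|^{1/2}$ and $\E|Y_0|^{1/2}$ are finite, we may thus work with
\begin{equation}\label{eq:UV}
U_j=\Phi(X_j)-\E\Phi(X_0),\qquad V_j=\Phi(Y_j)-\E\Phi(Y_0).
\end{equation}
For any independent, stationary, integrable $U,V$ and fixed $h$, the boundary terms are bounded in $L^1$. With $\bar U_n,\bar V_n$ denoting the sample means, this gives
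\begin{equation}\label{eq:dec}
nC_{n,h}(U,V)=\sum_{j=1}^nU_j\otimes V_{j+h}-n\,\bar U_n\otimes\bar V_n+O_P(1).
\end{equation}
We shall split $U_j\otimes V_{j+h}$ into finitely many Hermite terms and a remainder. The Hermite terms decide the regime. The remainder obeys the same weak law of large numbers as a sum of independent elements, and this decides the moment condition.

The non-Gaussian limits have the following form. For processes $A,B$ on $[0,1]$, put
\[
I_m(A,B)=2^m\sum_{i=1}^{2^m}\Big(A\big(\tfrac i{2^m}\big)-A\big(\tfrac{i-1}{2^m}\big)\Big)\otimes\Big(B\big(\tfrac i{2^m}\big)-B\big(\tfrac{i-1}{2^m}\big)\Big).
\]
We write $\Lambda(A,B)=\lim_{m\to\infty}I_m(A,B)-I_0(A,B)$ whenever the limit exists in $L^2$.

\subsection{Main theorems}\label{sec:theorems}

Let $X_j=G_1(\xi_j)$ and $Y_j=G_2(\eta_j)$ with measurable $G_1,G_2$. Here $\xi,\eta$ are independent stationary Gaussian sequences with standard normal marginals and correlations
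\begin{equation}\label{eq:rho}
\rho_\xi(k)\sim k^{-D_\xi}L_\xi(k),\qquad\rho_\eta(k)\sim k^{-D_\eta}L_\eta(k),\qquad k\to\infty,
\end{equation}
where $D_\xi,D_\eta>0$ and $L_\xi,L_\eta$ are positive and slowly varying. Let $H_p$ be the $p$-th Hermite polynomial, scaled so that $\E H_p(\xi_0)^2=1$. Define
\[
r_1=\min\{p\ge1:\E[H_p(\xi_0)\mid X_0]\ne0\},\qquad
u_p(s)=\E\big[(e^{isX_0}-\varphi_X(s))H_p(\xi_0)\big],
\]
and define $r_2$ and $v_q$ in the same way from $Y$. The rank $r_1$ is finite because $X_0$ is not constant. By uniqueness of Fourier transforms, it is the first index with $u_p\ne0$. It coincides with the rank that \citet{DT} use for the empirical process. Finally, put
\[
\delta=r_1D_\xi+r_2D_\eta,\qquad
\omega(k)=|\rho_\xi(k)|^{r_1}|\rho_\eta(k)|^{r_2},\qquad
\ell_n=\sum_{|k|\le n}\omega(k),
\]
and $W=(1+|X_0|)(1+|Y_0|)$. Then $\ell_\infty<\infty$ if $\delta>1$, and $\ell_\infty=\infty$ if $\delta<1$. The moment condition is
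\begin{equation}\label{eq:M}\tag{M}
\E\min(W,n\ell_n)=o(\ell_n),\qquad n\to\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:rho}. All limits below are in $\HH\otimes\HH$.
\begin{itemize}
\item[(i)] Let $\ell_\infty<\infty$. If $\E W<\infty$, then
\[
\sqrt n\,\Delta_{n,h}\toD Z_h,
\]
where $(Z_h)$ is a centered Gaussian family with $\E\|Z_h\|^2>0$ and, for $x,x'\in\HH\otimes\HH$,
\begin{equation}\label{eq:cov}
\E\langle Z_h,x\rangle\langle Z_{h'},x'\rangle=\sum_{k\in\Z}\E\langle U_0\otimes V_h,x\rangle\langle U_k\otimes V_{k+h'},x'\rangle .
\end{equation}
If $\E W=\infty$, then $n\dcov_n(X,Y;h)$ is not tight, for any $h$.
\item[(ii)] Let $\delta=1$ and $\ell_\infty=\infty$, and let $N$ be standard normal. Then
\[
\sqrt{n/\ell_n}\;\Delta_{n,h}\toD N\,u_{r_1}\otimes v_{r_2}
\]
if and only if \eqref{eq:M} holds.
\item[(iii)] Let $\delta<1$. Let $A,B$ be independent Hermite processes of orders $r_1,r_2$ with Hurst indices $1-r_1D_\xi/2$ and $1-r_2D_\eta/2$, scaled as in (F3) of Appendix~\ref{app:tools}. Then $R=\Lambda(A,B)$ exists, has a density and is not Gaussian. Moreover,
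\[
\omega(n)^{-1/2}\Delta_{n,h}\toD R\,u_{r_1}\otimes v_{r_2}
\]
if and only if \eqref{eq:M} holds.
\end{itemize}
In (ii) and (iii) the limit is the same random element for all lags, and the assertion of convergence includes that $u_{r_1},v_{r_2}\in\HH$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] For monotone $G_1$ we have $r_1=1$, and for $G_1(x)=|x|$ we have $r_1=2$. If $G_1=G_2=\mathrm{id}$, then $u_1\otimes v_1=-st\,e^{-(s^2+t^2)/2}$, which is the form found by \citet{BD}. The two parts of their theorem fall under (i) and (iii).
\item[(ii)] If $\ell_\infty=\infty$, finite means imply \eqref{eq:M}. In case (ii) with constant $L_\xi,L_\eta$, the condition reads $\E\min(W,t)=o(\log t)$, so it just fails for a Cauchy marginal. In case (iii), Karamata's theorem shows that it is equivalent to $nP(W>n^2\omega(n))\to0$. It then holds whenever $X_0$ and $Y_0$ have moments of some order above $1/(2-\delta)$, which includes Cauchy marginals.
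\end{enumerate}
\end{remark}

The test statistic of \citet{BD} is $T_n=\sum_{h\ge0}a_h\dcov_n(X,Y;h)$, where $\sum_h|a_h|<\infty$. We obtain its null distribution in the whole parameter range.

\begin{corollary}\label{cor:test}
Assume \eqref{eq:rho} and $\E W<\infty$, and put $c_0=\|u_{r_1}\|^2\|v_{r_2}\|^2\sum_ha_h$. In the three cases of Theorem~\ref{thm:main} we have, respectively,
\[
nT_n\toD\sum_{h\ge0}a_h\|Z_h\|^2,\qquad \frac{nT_n}{\ell_n}\toD c_0N^2,\qquad\frac{T_n}{\omega(n)}\toD c_0R^2 .
\]
\end{corollary}

\subsection{Limit theorems for Hilbert space-valued processes without subordination}\label{sec:hilbert}

In this subsection $U$ and $V$ are arbitrary independent, strictly stationary, centered, square-integrable sequences in Hilbert spaces. Put $\gamma_U(k)=\E\langle U_0,U_k\rangle$. Integrals over the circle are taken with respect to $d\lambda/2\pi$, and $f_U$ is called the spectral density of $U$ if $\gamma_U(k)=\int e^{ik\lambda}f_U$.

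We call $V$ \emph{regular} if it can be realized as $V_j=V_0\circ T^j$, where $T$ is invertible and measure-preserving, the $\sigma$-fields $\mathcal F_k=T^{-k}\mathcal F_0$ increase, $\bigcap_k\mathcal F_k$ is trivial, and $V_0$ is measurable with respect to $\bigvee_k\mathcal F_k$. All strongly mixing sequences are regular, and so are all stationary functions of a two-sided i.i.d.\ sequence. A regular sequence is ergodic and has a spectral density. Consider the condition
\begin{equation}\label{eq:V}\tag{V}
\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\gamma_U(k)\gamma_V(k)\longrightarrow\int f_Uf_V<\infty .
\end{equation}

\begin{theorem}\label{thm:clt}
\begin{itemize}
\item[(i)] Let $U$ be ergodic with a spectral density, let $V$ be regular, and assume \eqref{eq:V}. Then $\sqrt n\,C_{n,h}(U,V)\toD Z_h$, where $(Z_h)$ is centered Gaussian with covariance \eqref{eq:cov}, the series being summed in the sense of Ces\`aro.
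\item[(ii)] Suppose that two even, nonnegative, integrable functions violate \eqref{eq:V}. Then they are the spectral densities of independent, regular, real-valued $U,V$ such that $c_n^{-1}\sum_{j\le n}U_jV_j$ is not asymptotically standard normal for any constants $c_n>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:nclt}
Let $\gamma_U,\gamma_V$ be regularly varying with indices $-\delta_U,-\delta_V<0$, where $\delta_U+\delta_V<1$. Suppose that the finite-dimensional distributions of
\[
\frac1{n\sqrt{\gamma_U(n)}}\sum_{1\le j\le nx}U_j\quad\text{and}\quad\frac1{n\sqrt{\gamma_V(n)}}\sum_{1\le j\le nx}V_j,\qquad0\le x\le1,
\]
converge to those of $A$ and $B$, which we take to be independent. Then $\Lambda(A,B)$ exists, and
\[
(\gamma_U(n)\gamma_V(n))^{-1/2}C_{n,h}(U,V)\toD\Lambda(A,B),
\]
with the same limit for all lags.
\end{theorem}

If $X_0$ and $Y_0$ have finite means, Theorems \ref{thm:clt}(i) and \ref{thm:nclt} apply to the sequences \eqref{eq:UV}. With an independent copy $X_0'$ of $X_0$, the function $\gamma_U$ is then
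\[
\gamma_X(k)=\E|X_0-X_0'|-\E|X_0-X_k| .
\]

\begin{corollary}\label{cor:free}
Let $X$ and $Y$ be regular, with finite means. Assume that one of $\gamma_X,\gamma_Y$ is absolutely summable, or that $\gamma_X(k)=O(k^{-\delta_X})$ and $\gamma_Y(k)=O(k^{-\delta_Y})$ with $\delta_X+\delta_Y>1$. Then $\sqrt n\,\Delta_{n,h}\toD Z_h$ as in Theorem~\ref{thm:clt}(i), and $nT_n\toD\sum_ha_h\|Z_h\|^2$.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:main}(ii), the corollary fails for $\delta_X+\delta_Y=1$. Unlike the results for weakly dependent data quoted above, it needs no dependence coefficient, but it does use the independence of the two entire processes. The converse in Theorem~\ref{thm:clt}(ii) concerns general cross-covariances; we do not claim that its examples are of the form \eqref{eq:UV}. We also do not identify the limits that may arise when \eqref{eq:M} fails.
\end{remark}

\section{Outline of proofs and auxiliary results}\label{sec:outline}

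This section proves Theorem~\ref{thm:main} from Theorem~\ref{thm:nclt} and the auxiliary results below, whose proofs are in Appendix~\ref{app:proofs}. We assume \eqref{eq:rho}.

The sequence $b_n=n\ell_n$ is increasing and regularly varying with index $\beta=2-\min(\delta,1)\in[1,2)$. Fix $\alpha\in(1/2,1/\beta)$. Potter's bounds give
\begin{equation}\label{eq:potter}
b_m\le C(m/n)^{1/\alpha}b_n,\qquad m\ge n .
\end{equation}
Put $\bar\rho=\max(|\rho_\xi|,|\rho_\eta|)$. Fix $d\in(0,1)$ with $\bar\rho(k)\le C|k|^{-d}$, and an integer $M>\max(3/d,r_1+r_2)$. Note that $\sup_{k\ne0}\bar\rho(k)<1$, since a correlation of modulus one at lag $k$ would persist at all multiples of $k$.

Let $\zeta_j=(\xi_j,\eta_{j+h})$. The law of this sequence does not depend on $h$. For a measurable function $f$ from $\R^2$ to a Hilbert space, write
\[
S_n(f)=\sum_{j=1}^nf(\zeta_j),\qquad\|f\|_\kappa=\big(\E\|f(\zeta_0)\|^\kappa\big)^{1/\kappa},\qquad
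\mu_f(t)=\E\min\big(\|f(\zeta_0)\|^2/t,1\big).
\]
The function $\mu_f$ is continuous and nonincreasing, and $\mu_f(t/K)\le K\mu_f(t)$ for $K\ge1$. If $\|f\|_\kappa<\infty$ for some $\kappa>1$, the coefficients $f_{pq}=\E[f(\xi_0,\eta_0)H_p(\xi_0)H_q(\eta_0)]$ exist, and we put
\[
f^\circ(x,y)=f(x,y)-\sum_{p+q<M}f_{pq}H_p(x)H_q(y).
\]
By H\"older's inequality, $\|f_{pq}\|\le C_{p,q,\kappa}\|f\|_\kappa$ and $\|f^\circ\|_\kappa\le C_\kappa\|f\|_\kappa$. The sums $S^{p,q}_{n,h}=\sum_{j=1}^nH_p(\xi_j)H_q(\eta_{j+h})$ satisfy
\begin{equation}\label{eq:orth}
\E S^{p,q}_{n,h}S^{p',q'}_{n,h'}=\one_{\{p=p',\,q=q'\}}\sum_{|k|<n}(n-|k|)\rho_\xi(k)^p\rho_\eta(k+h'-h)^q .
\end{equation}

The first result deals with these Hermite terms.

\begin{proposition}\label{prop:hermite}
\begin{itemize}
\item[(a)] Let $\delta\ge1$. Any finite collection of the variables $b_n^{-1/2}S^{p,q}_{n,h}$ with $p\ge r_1$, $q\ge r_2$ converges to a centered Gaussian vector, and the covariances converge. If $\ell_\infty=\infty$, then $b_n^{-1/2}S^{r_1,r_2}_{n,h}\toD N$, with the same $N$ for all $h$. Moreover,
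\begin{equation}\label{eq:product}
\sum_{|k|<n}|\rho_\xi(k)|^{r_1}\sum_{|k|<n}|\rho_\eta(k)|^{r_2}=o(b_n).
\end{equation}
\item[(b)] Let $\delta<1$. Then $R$ exists, has a density and is not Gaussian, and
\[
\frac1{n\sqrt{\omega(n)}}\Big(S^{r_1,r_2}_{n,h}-\frac1nS^{r_1,0}_{n,0}S^{0,r_2}_{n,0}\Big)\toD R,
\]
with the same $R$ for all $h$. Both $b_n$ and the left side of \eqref{eq:product} are of exact order $n^2\omega(n)$.
\end{itemize}
\end{proposition}

The remainder satisfies moment bounds like those for independent summands. Part (b) of the next lemma is in the tradition of \citet{Taqqu77} and \citet{Soulier}, and part (c) follows \citet{Berman}.

\begin{lemma}\label{lem:mom}
\begin{itemize}
\item[(a)] We have $\E\|S_n(f^\circ)\|^2\le Cn\|f\|_2^2$. If $f\in L^2$ varies so that $\|f\|_2\to\infty$ while $\|f\|_\kappa$ stays bounded for some $\kappa>1$, then $\E\|S_n(f^\circ)\|^2\sim n\|f\|_2^2$, uniformly in $n$.
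\item[(b)] If $\|f\|_2\ge1$ and $\|f\|^2\le t\le n^2$ pointwise, then
\[
\E\|S_n(f^\circ)\|^4\le C\big(n^2\|f\|_2^4+nt\|f\|_2^2\big).
\]
\item[(c)] If $nP(\zeta_0\in A_n)\le\vartheta$ for a fixed $\vartheta$, then $\sum_{1\le i\ne j\le n}P(\zeta_i\in A_n,\zeta_j\in A_n)\le\vartheta^2+o(1)$.
\end{itemize}
The constants do not depend on $f$, $t$ or $n$.
\end{lemma}

These bounds lead to matching upper and lower estimates in probability.

\begin{proposition}\label{prop:upper}
Let $(n,t)$ run through a sequence with $n\to\infty$ along which, for a fixed $\vartheta$,
\begin{equation}\label{eq:adm}
n\mu_f(\lambda t)\le\vartheta\lambda^{-\alpha}\qquad\text{for all }\lambda\ge1 .
\end{equation}
Then $\|f\|_\kappa<\infty$ for $\kappa<2\alpha$, and $S_n(f^\circ)=O_P(\sqrt t)$. If \eqref{eq:adm} holds eventually for every $\vartheta>0$, then $S_n(f^\circ)=o_P(\sqrt t)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
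Suppose that $\mu_f(t)=o(t^{-\alpha})$, $f=f^\circ$ and $\|f\|_2=\infty$. Let $t\to\infty$ along a sequence for which
\begin{equation}\label{eq:peak}
\mu_f(\lambda t)\le\lambda^{-\alpha}\mu_f(t)\qquad\text{for all }\lambda\ge1 .
\end{equation}
Then there are $\theta,c\in(0,1)$ such that, with $n=\lfloor\theta/\mu_f(t)\rfloor$, we have $P(\|S_n(f)\|^2\ge ct)\ge c$ along a subsequence.
\end{proposition}

To use Hermite coefficients in the proof of necessity, we first need some integrability.

\begin{lemma}\label{lem:tail}
If $n^2\dcov_n(X,Y;0)/b_n$ is tight, then $\E W^a<\infty$ for every $a<1/\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: convergence in (i).} Let $\E W<\infty$. Then $U_j=\sum_{p\ge r_1}H_p(\xi_j)u_p$ in $L^2$, with $\sum_p\|u_p\|^2<\infty$, and similarly for $V_j$. Thus
\[
\sum_{j=1}^nU_j\otimes V_{j+h}=\sum_{p\ge r_1,\,q\ge r_2}S^{p,q}_{n,h}\,u_p\otimes v_q .
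\]
By \eqref{eq:orth} the terms are orthogonal, with second moments at most $n\ell_\infty\|u_p\|^2\|v_q\|^2$. After division by $\sqrt n$, the series therefore converges in $L^2$ uniformly in $n$. Proposition~\ref{prop:hermite}(a) and (F5) give the Gaussian limit, and \eqref{eq:orth} gives \eqref{eq:cov}. Since $|\gamma_X|\le C|\rho_\xi|^{r_1}$ and $|\gamma_Y|\le C|\rho_\eta|^{r_2}$, \eqref{eq:product} yields $\E\|n\bar U_n\otimes\bar V_n\|^2=o(n)$. Convergence of $\sqrt n\,\Delta_{n,h}$ now follows from \eqref{eq:dec}. Finally,
\[
\E\|Z_h\|^2=\sum_{p\ge r_1,\,q\ge r_2}\|u_p\|^2\|v_q\|^2\sum_{k\in\Z}\rho_\xi(k)^p\rho_\eta(k)^q .
\]
The inner sums are nonnegative by \eqref{eq:orth}, and they tend to $1$ as $p\to\infty$. Infinitely many $u_p$ are nonzero, because a bounded nonconstant function is not a polynomial. Hence $\E\|Z_h\|^2>0$.

\emph{Step 2: a reduction.} Put $\mu(t)=\E\min(W/t,1)$, so that \eqref{eq:M} means $n\mu(b_n)\to0$. Let $n,t\to\infty$ along a sequence for which $t=o(n^2)$ and \eqref{eq:adm} holds with $\mu$ in place of $\mu_f$. Then $W$ has a moment of order above $1/2$, so the elements \eqref{eq:UV} exist and $u_p,v_q\in\HH$. Write $U_j\otimes V_{j+h}=\Psi(\zeta_j)$, so that $\Psi_{pq}=u_p\otimes v_q$.

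Each of $\|U_0\|^2$, $\|V_0\|^2$ and $\|U_0\otimes V_0\|^2$ is at most $CW$. Proposition~\ref{prop:upper} therefore gives
\[
\bar U_n=\frac1n\sum_{p<M}S^{p,0}_{n,0}u_p+O_P(\sqrt t/n),
\]
and likewise for $\bar V_n$. Both terms on the right are $o_P(1)$. From \eqref{eq:dec} we obtain
\begin{equation}\label{eq:red}
n\Delta_{n,h}=\sum_{p+q<M}S^{p,q}_{n,h}\,u_p\otimes v_q-\frac1n\sum_{p,q<M}S^{p,0}_{n,0}S^{0,q}_{n,0}\,u_p\otimes v_q+S_n(\Psi^\circ)+o_P(\sqrt t).
\end{equation}

\emph{Step 3: sufficiency in (ii) and (iii).} Assume \eqref{eq:M}. For $\lambda\ge1$ let $m=\lceil n\lambda^\alpha\rceil$. By \eqref{eq:potter}, $b_m\le C\lambda b_n$, so
\[
\lambda^\alpha n\mu(\lambda b_n)\le Cm\mu(b_m)\to0
\]
uniformly in $\lambda$. Thus \eqref{eq:red} holds with $t=b_n$, and $S_n(\Psi^\circ)=o_P(\sqrt{b_n})$ by Proposition~\ref{prop:upper}.

Only terms with $p\ge r_1$ and $q\ge r_2$ occur in \eqref{eq:red}. Since $\ell_n\to\infty$ and $\bar\rho(k)\to0$, \eqref{eq:orth} shows that $\E(S^{p,q}_{n,h})^2=o(b_n)$ unless $(p,q)=(r_1,r_2)$. The second moment of $n^{-1}S^{p,0}_{n,0}S^{0,q}_{n,0}$ is at most $\sum_{|k|<n}|\rho_\xi(k)|^p\sum_{|k|<n}|\rho_\eta(k)|^q$. In case (ii), this is $o(b_n)$ by \eqref{eq:product}. In case (iii), both sums in \eqref{eq:product} diverge and their product is $O(b_n)$, so the bound is $o(b_n)$ unless $(p,q)=(r_1,r_2)$. Proposition~\ref{prop:hermite} now gives both limits.

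\emph{Step 4: necessity.} Since $n\Delta_{n,h}$ has the law of $(n-h)\Delta_{n-h,0}$, we take $h=0$. Suppose that $n^2\|\Delta_{n,0}\|^2/b_n$ is tight, but that $\E W=\infty$ in case (i), or that \eqref{eq:M} fails in case (ii) or (iii). In every case,
\[
\E W=\infty\qquad\text{and}\qquad\limsup_mm\mu(b_m)>0 .
\]
By Lemma~\ref{lem:tail}, $\mu(t)=o(t^{-\alpha})$, so $\Psi$ and its Hermite coefficients exist. Let $Q$ be the orthogonal projection onto the complement of $\operatorname{span}\{u_p\otimes v_q:p,q<M\}$, and put $f=Q\Psi$. Then $f=f^\circ=Q\Psi^\circ$.

We first compare $\mu_f$ with $\mu$. Let $F$ be the distribution function of $X_0$. By \eqref{eq:iso}, $\|U_0\|^2\ge2\int\min(F,1-F)^2>0$, and $\|U_0\|$ differs from $\sqrt{2|X_0|}$ by a bounded amount. So $\|\Psi(\zeta_0)\|^2$ lies between $cW$ and $CW$. Also by \eqref{eq:iso}, $\Phi(x)/\sqrt{|x|}\to0$ weakly as $|x|\to\infty$. Hence $\|Q\Psi\|/\|\Psi\|\to1$ as $W\to\infty$. It follows that $\|f\|_2=\infty$ and $c\mu(t)\le\mu_f(t)\le C\mu(t)$ for large $t$.

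Now let $m\to\infty$ along a sequence with $m\mu_f(b_m)\ge c$. Let $t=\lambda_0b_m$ maximize $t^\alpha\mu_f(t)$ over $[b_m,\infty)$. Then \eqref{eq:peak} holds. Take $n$ and the subsequence from Proposition~\ref{prop:lower}. We have
\[
n\le1/\mu_f(t)\le\lambda_0^\alpha/\mu_f(b_m)\le C\lambda_0^\alpha m,
\]
so $b_n\le Ct$ by \eqref{eq:potter}. Further, $t/n\ge t\mu_f(t)\to\infty$, and $t=o(n^2)$ because $\alpha>1/2$. Step 2 applies, and \eqref{eq:red} gives $nQ\Delta_{n,0}=S_n(f)+o_P(\sqrt t)$. Consequently,
\[
\liminf P\big(\|nQ\Delta_{n,0}\|^2\ge ct\big)>0
\]
along the subsequence. In case (i) this contradicts tightness, since $t/n\to\infty$. In cases (ii) and (iii) it shows that $nQ\Delta_{n,0}/\sqrt{b_n}$ does not tend to zero in probability. As $Q(u_{r_1}\otimes v_{r_2})=0$, the stated convergence fails.
\end{proof}

\appendix

\section{Gaussian subordination and standard tools}\label{app:tools}

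We use Karamata's theorem and Potter's bounds \citep{BGT}, together with the following facts.

\begin{itemize}
\item[(F1)] If $\xi,\xi'$ are jointly normal with standard marginals and correlation $\rho$, then $\E|f(\xi)g(\xi')|\le\|f\|_{1+|\rho|}\|g\|_{1+|\rho|}$ \citep{Nelson}. The inequality tensorizes, so $P(\zeta_0\in A,\zeta_k\in A)\le P(\zeta_0\in A)^{2/(1+\bar\rho(k))}$.

\item[(F2)] Consider vectors of multiple Wiener--It\^o integrals of fixed orders whose covariance matrices converge. Suppose that for each component, of order $m$ and with symmetric kernel $g_n$, the contractions $g_n\otimes_lg_n$, $1\le l<m$, tend to zero in norm. Then the vectors converge to a centered Gaussian vector. This is the theorem of Nualart, Peccati and Tudor; see \citet[Chapters 5 and 6]{NP}.

\item[(F3)] If $rD_\xi<1$, the finite-dimensional distributions of $n^{-1}\rho_\xi(n)^{-r/2}\sum_{1\le j\le nx}H_r(\xi_j)$ converge to those of a Hermite process $A$. It lies in the $r$-th Wiener chaos, and $\E A(x)A(y)=\int_0^x\int_0^y|s-t|^{-rD_\xi}\,ds\,dt$ \citep{DM,Taqqu79}.

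\item[(F4)] A nonzero element of a Wiener chaos of order at least two has a density and is not Gaussian \citep[Sections 2.10 and 5.2]{NP}.

\item[(F5)] Call a sequence of centered random elements of a Hilbert space \emph{asymptotically Gaussian} if it converges in distribution to a centered Gaussian element and the second moments of the norms converge. Suppose that for each $\varepsilon>0$ there is an asymptotically Gaussian sequence $F_n^\varepsilon$ with $\limsup_n\E\|F_n-F_n^\varepsilon\|^2\le\varepsilon$. Then $F_n$ is asymptotically Gaussian, and its covariances converge. Indeed, this mode of convergence is that of the quadratic Wasserstein metric, which is complete \citep[Chapter 6]{Villani}, and the centered Gaussian laws form a closed set.

\item[(F6)] For stationary, ergodic, square-integrable martingale differences $m_k$ in a Hilbert space, $n^{-1/2}\sum_{k\le n}m_k$ is asymptotically Gaussian. In finite dimension this is the Billingsley--Ibragimov theorem \citep[Section 18]{Billingsley}. The general case follows from (F5) by finite-dimensional projection.
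\end{itemize}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nclt}]
On $(0,1]$ define the step functions
\[
\dot A_n(x)=\gamma_U(n)^{-1/2}U_{\lceil nx\rceil},\qquad\dot B_n(x)=\gamma_V(n)^{-1/2}V_{\lceil nx\rceil+h},
\]
and let $A_n,B_n$ be their primitives vanishing at $0$. The finite-dimensional distributions of $(A_n,B_n)$ converge to those of $(A,B)$, and a change of $h$ alters $B_n(x)$ only by $o_P(1)$. By \eqref{eq:dec},
\[
(\gamma_U(n)\gamma_V(n))^{-1/2}C_{n,h}=\int_0^1\dot A_n\otimes\dot B_n-I_0(A_n,B_n)+o_P(1).
\]

Off the diagonal, the kernel $k_n^U(x,y)=\E\langle\dot A_n(x),\dot A_n(y)\rangle$ converges to $k^U(x,y)=|x-y|^{-\delta_U}$. By Karamata's theorem it is bounded in $L^a([0,1]^2)$ for every $a<1/\delta_U$. Hence it converges in $L^\kappa$ for $\kappa=(\delta_U+\delta_V)/\delta_U$. In the same way, $k_n^V\to k^V$ in $L^{\kappa'}$ for the conjugate exponent $\kappa'=(\delta_U+\delta_V)/\delta_V$.

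Let $\Pi_m$ be averaging over the dyadic intervals of length $2^{-m}$. Then $I_m(A_n,B_n)=\int\Pi_m\dot A_n\otimes\dot B_n$. By independence, as $n\to\infty$,
\[
\E\Big\|\int_0^1\dot A_n\otimes\dot B_n-I_m(A_n,B_n)\Big\|^2=\iint\big[(1-\Pi_m)^{\otimes2}k_n^U\big]k_n^V\longrightarrow\iint\big[(1-\Pi_m)^{\otimes2}k^U\big]k^V=:\varepsilon_m^2 .
\]
Acting on either variable, $\Pi_m$ is a contraction of $L^\kappa([0,1]^2)$ that tends strongly to the identity. So $\varepsilon_m\to0$ by H\"older's inequality. Fatou's lemma gives $\E\|I_m(A,B)-I_{m'}(A,B)\|^2\le(\varepsilon_m+\varepsilon_{m'})^2$, and hence $\Lambda(A,B)$ exists. For fixed $m$, $(I_m-I_0)(A_n,B_n)$ converges in distribution to $(I_m-I_0)(A,B)$, jointly in $h$. Theorem 3.2 of \citet{Billingsley} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hermite}]
(a) Let $a,a'$ be even sequences whose moduli are regularly varying with negative indices, and let $|aa'|\le\omega$. We claim that
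\begin{equation}\label{eq:split}
\sum_{|k|<n}|a(k)|\sum_{|k|<n}|a'(k)|=o(b_n).
\end{equation}
If one index is at most $-1$, the corresponding sum is $O(n^\varepsilon)$ for all $\varepsilon>0$, while the other is $O(n^{1-c})$. The product is then $o(n)$. If both indices exceed $-1$, Karamata's theorem bounds the product by $Cn^2\omega(n)$. Since $\delta\ge1$, it also gives $n\omega(n)=o(\ell_n)$. This proves \eqref{eq:split}, and \eqref{eq:product} is a special case.

Next consider the covariances \eqref{eq:orth}, divided by $b_n$. Recall that $\rho_\eta(k+h'-h)\sim\rho_\eta(k)$. If $\ell_\infty<\infty$, they converge by dominated convergence. If $\ell_\infty=\infty$, then $\sum_{|k|<n}|k|\omega(k)=O(n^2\omega(n))=o(b_n)$. The limit is then $1$ if $(p,q)=(p',q')=(r_1,r_2)$, for all $h,h'$, and it is $0$ otherwise.

It remains to check the contractions in (F2). Represent $\xi_j$ and $\eta_{j+h}$ by unit vectors $e_j$ and $e_j'$ in two orthogonal Hilbert spaces. Up to a constant, the kernel of $S^{p,q}_{n,h}$ is the symmetrization of $\sum_je_j^{\otimes p}\otimes e_j'^{\otimes q}$. Its contraction of order $l$, $1\le l<p+q$, is an average of unsymmetrized contractions. Those that pair an $e$ with an $e'$ vanish. Every other one pairs $l_1$ vectors $e$ and $l_2$ vectors $e'$, where $l_1+l_2=l$. Its squared norm is $\tr(\Gamma\Gamma'\Gamma\Gamma')$, where $\Gamma,\Gamma'$ are the $n\times n$ Toeplitz matrices of
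\[
a=\rho_\xi^{l_1}\rho_\eta^{l_2},\qquad a'=\rho_\xi^{p-l_1}\rho_\eta^{q-l_2}.
\]
Both matrices are positive semidefinite. Bounding their operator norms by row sums and using \eqref{eq:split}, we get
\[
\tr(\Gamma\Gamma'\Gamma\Gamma')\le\|\Gamma\|\,\|\Gamma'\|\tr(\Gamma\Gamma')\le o(b_n)\,b_n .
\]
Thus (F2) applies.

(b) The orders of magnitude follow from Karamata's theorem. The existence of $R$ and the convergence follow from Theorem~\ref{thm:nclt}, applied to $H_{r_1}(\xi_j)$ and $H_{r_2}(\eta_j)$, together with (F3) and \eqref{eq:dec}. Each $I_m(A,B)$ lies in the Wiener chaos of order $r_1+r_2$, and hence so does $R$. By (F4), it suffices to show $R\ne0$.

In the notation of the preceding proof, put $J=1-\Pi_0$. The covariance formula in (F3) gives
\[
\E R^2=\lim_m\iint\big[(\Pi_m-\Pi_0)^{\otimes2}k^U\big]k^V=\iint\big[J^{\otimes2}k^U\big]k^V .
\]
Write each kernel as a mixture, using $|x|^{-a}=c_a\int_0^\infty e^{-s|x|}s^{a-1}\,ds$. The operator $E_s$ on $L^2[0,1]$ with kernel $e^{-s|x-y|}$ is positive, injective and of trace class. So $\E R^2$ is a positive mixture of the numbers $\tr(JE_sJE_t)=\|E_s^{1/2}JE_t^{1/2}\|_{\mathrm{HS}}^2>0$.
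\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
(a) Put $\varepsilon_m=\sum_{k\ne0}\bar\rho(k)^m$. This is finite for $m\ge M$ and tends to $0$. By \eqref{eq:orth},
\[
\Big|\frac1n\E\|S_n(f^\circ)\|^2-\sum_{p+q\ge M}\|f_{pq}\|^2\Big|\le\sum_{p+q\ge M}\varepsilon_{p+q}\|f_{pq}\|^2 .
\]
This gives the upper bound. If $\|f\|_\kappa$ stays bounded, so does each $\|f_{pq}\|$, and the asymptotic equivalence follows.

(b) Put $g=f^\circ$ and $\sigma=\|f\|_2$. Choose $\kappa\in(1,4/3]$ with $1-1/\kappa\le d/8$. Then
\begin{equation}\label{eq:norms}
\|g\|_\kappa\le\|g\|_2\le\sigma,\qquad\|g\|_{2\kappa}^2\le Ct^{1-1/\kappa}\sigma^2\le Cn^{d/4}\sigma^2,\qquad\|g\|_4^4\le Ct\sigma^2 .
\end{equation}
Split the sum into residue classes modulo a fixed large integer. By Minkowski's inequality, we may assume that $\bar\rho(i-j)\le\varepsilon$ for all distinct indices $i,j$, where $\varepsilon>0$ is small and depends only on $\kappa$.

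Let $j_1,\dots,j_m$ be distinct, $2\le m\le4$, and let $\tau_i=\min_{l\ne i}|j_i-j_l|$. Let $F(z_1,\dots,z_m)$ be real-valued and, as a function of $z_i\in\R^2$, orthogonal to all polynomials of degree less than $a$, where $1\le a\le M$. We claim that
\begin{equation}\label{eq:taylor}
|\E F(\zeta_{j_1},\dots,\zeta_{j_m})|\le C\|F\|_\kappa\,\tau_i^{-ad},
\end{equation}
where the norm is taken for independent standard normal arguments.

To see this, multiply the covariances between $\zeta_{j_i}$ and the other vectors by $\lambda\in[0,1]$, and let $\phi_\lambda$ be the resulting density. Writing $z_l=(x_l,y_l)$, we have $\partial_\lambda\phi_\lambda=\mathcal L\phi_\lambda$ with
\[
\mathcal L=\sum_{l\ne i}\big(\rho_\xi(j_i-j_l)\partial_{x_i}\partial_{x_l}+\rho_\eta(j_i-j_l)\partial_{y_i}\partial_{y_l}\big).
\]
As a function of $z_i$, $\mathcal L^b\phi_0$ is the standard normal density times a polynomial of degree at most $b$. Hence $\int F\mathcal L^b\phi_0=0$ for $b<a$. Also, $|\mathcal L^a\phi_\lambda|$ is at most $C\tau_i^{-ad}(1+|z|)^{2a}e^{C\varepsilon|z|^2}$ times the standard normal density on $\R^{2m}$. For small $\varepsilon$, Taylor's formula in $\lambda$ and H\"older's inequality give \eqref{eq:taylor}.

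Now expand $\E\|S_n(g)\|^4$ into the terms $\E\langle g(\zeta_i),g(\zeta_j)\rangle\langle g(\zeta_k),g(\zeta_l)\rangle$, and group them by the multiplicities of the indices. At an index of multiplicity one, \eqref{eq:taylor} applies with $a=M$. We use \eqref{eq:norms} throughout.

\emph{Multiplicities $(4)$ and $(3,1)$.} These contribute at most $n\|g\|_4^4+Cn\|g\|_{3\kappa}^3\|g\|_\kappa\le Cnt\sigma^2$.

\emph{Multiplicities $(1,1,1,1)$.} At most $Cn^2\tau^2$ tuples have $\max_i\tau_i=\tau$. As $Md>3$, the contribution is at most $Cn^2\sigma^4\sum_\tau\tau^{2-Md}\le Cn^2\sigma^4$.

In the two remaining cases let $j_1$ have multiplicity two. Let $F$ be the integrand, and let $\bar F$ be its Gaussian average over $z_1$. Then \eqref{eq:taylor} applies to $F-\bar F$ with $i=1$ and $a=1$.

\emph{Multiplicities $(2,2)$.} The terms $\bar F$ contribute at most $Cn^2\sigma^4$. The terms $F-\bar F$ contribute at most $Cn^{2-d}\|g\|_{2\kappa}^4\le Cn^2\sigma^4$.

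\emph{Multiplicities $(2,1,1)$.} Each term $\bar F$ is bounded by $C\sigma^4|j_2-j_3|^{-Md}$, which sums to at most $Cn^2\sigma^4$. For $F-\bar F$, note that $|j_2-j_3|\le2\max(\tau_2,\tau_3)$. The geometric mean of two bounds \eqref{eq:taylor} is thus at most
\[
C\|g\|_{2\kappa}^2\,\sigma^2\,\tau_1^{-d/2}\,|j_2-j_3|^{-Md/2}.
\]
This sums to at most $Cn^{d/4}\sigma^4n^{2-d/2}\le Cn^2\sigma^4$.

(c) By (F1), the term with $i-j=k$ is at most $(\vartheta/n)^{2/(1+\bar\rho(k))}$. Since $\sup_{k\ne0}\bar\rho(k)<1$, the terms with $|k|\le n^\varepsilon$ sum to $o(1)$ if $\varepsilon$ is small. For the other terms, $\bar\rho(k)\log n\to0$ uniformly, so each is at most $(1+o(1))\vartheta^2/n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $f_t=f\one_{\{\|f\|^2\le t\}}$ and $f^t=f-f_t$. By \eqref{eq:adm}, $P(\|f\|^2>\lambda t)\le\vartheta\lambda^{-\alpha}/n$ for $\lambda\ge1$. Integration gives
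\[
\|f^t\|_\kappa\le C\sqrt t\,(\vartheta/n)^{1/\kappa},\qquad1\le\kappa<2\alpha .
\]
In particular, $n\|\E f^t(\zeta_0)\|\le C\vartheta\sqrt t$. For $p+q\ge1$, \eqref{eq:orth} gives $S^{p,q}_{n,h}=O_P(n^{1-d/2})$. Choosing $\kappa\in(1,2\alpha)$ with $1/\kappa>1-d/2$, we see that $(f^t)_{pq}S^{p,q}_{n,h}=o_P(\sqrt t)$. Therefore
\begin{equation}\label{eq:trunc}
\big\|S_n(f^\circ)-S_n(f_t^\circ)-S_n(f^t)\big\|\le(C\vartheta+o_P(1))\sqrt t,
\end{equation}
where $f_t^\circ=(f_t)^\circ$ and $C$ does not depend on $\vartheta$. Moreover, $P(S_n(f^t)\ne0)\le\vartheta$, and $\E\|S_n(f_t^\circ)\|^2\le C\vartheta t$ by Lemma~\ref{lem:mom}(a). It follows that
\[
P\big(\|S_n(f^\circ)\|^2>t\big)\le C\vartheta+o(1).
\]
For $K\ge1$, \eqref{eq:adm} remains true if $(t,\vartheta)$ is replaced by $(Kt,\vartheta K^{-\alpha})$ or by $(t/K,K\vartheta)$. These two choices give the two assertions.
\end{proof}

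\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Pass to a subsequence along which $P(\|f\|^2>t)/\mu_f(t)\to\chi\in[0,1]$. For any fixed $\theta$, we have $n\mu_f(t)\to\theta$ and $t=o(n^2)$, and \eqref{eq:adm} holds with $\vartheta=\theta$.

Suppose that $\chi=0$. Then $S_n(f^t)=0$ with probability tending to one, and $n\|f_t\|_2^2\sim\theta t$. Also $\|f_t\|_2\to\infty$, while $\|f_t\|_\kappa\le\|f\|_\kappa<\infty$ for $\kappa<2\alpha$. Lemma~\ref{lem:mom} yields
\[
\E\|S_n(f_t^\circ)\|^2\sim\theta t,\qquad\E\|S_n(f_t^\circ)\|^4\le C\theta t^2 .
\]
By the Paley--Zygmund inequality, eventually $\|S_n(f_t^\circ)\|\ge\sqrt{\theta t}/2$ with probability at least $c\theta$. Choose $\theta$ so small that $C\theta\le\sqrt\theta/4$ in \eqref{eq:trunc}. The assertion follows.

Suppose that $\chi>0$. We truncate at the lower level $s=t/K$, for which \eqref{eq:adm} holds with $\vartheta=K\theta$. Consider the event that exactly one $j\le n$ has $\|f(\zeta_j)\|^2>s$, and that this value exceeds $t$. By Lemma~\ref{lem:mom}(c), it has probability at least $\chi\theta-K^2\theta^2-o(1)$. On this event, $\|S_n(f^s)\|>\sqrt t$. Since $n\|f_s\|_2^2\le\theta t$, Lemma~\ref{lem:mom}(b) gives
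\[
P\big(\|S_n(f_s^\circ)\|>\sqrt t/4\big)\le C(\theta^2+\theta/K).
\]
The error in \eqref{eq:trunc} at level $s$ is at most $(C\theta\sqrt K+o_P(1))\sqrt t$. None of these constants depends on $K$ or $\theta$. Choose first $K$ large and then $\theta$ small. Then eventually $\|S_n(f)\|\ge\sqrt t/2$ with probability at least $\chi\theta/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By symmetry and independence, it suffices to show $P(X_0>x)=O(x^{-a})$ for every $0<a<1/\beta$. Suppose that $2^{ma}P(X_0>2^m)$ is unbounded. Let $m$ run through the record times of this sequence, and put $x=2^{m-1}$. Then
\[
P(X_0>2x)\ge\tfrac12P(X_0>x),\qquad x^aP(X_0>x)\to\infty .
\]
Let $n=\lfloor1/(4P(X_0>x))\rfloor$. Then $n\to\infty$ and eventually $x\ge n^{1/a}$, so $x/b_n\to\infty$.

By Lemma~\ref{lem:mom}(c), with probability at least $\frac18-\frac1{16}-o(1)$ exactly one of $X_1,\dots,X_n$ exceeds $x$, and it exceeds $2x$. Call its index $j^*$, and let $F_n$ be the empirical distribution function of $Y_1,\dots,Y_n$. By \eqref{eq:iso},
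\[
n^2\dcov_n(X,Y;0)=4\iint\Big(\sum_{j=1}^n\one_{\{X_j>z\}}\big(\one_{\{Y_j\le y\}}-F_n(y)\big)\Big)^2dz\,dy .
\]
For $z\in(x,2x)$ only the term $j^*$ remains. So the right side is at least $4x\int\min(F_n,1-F_n)^2$. The sequence $\eta$ is ergodic and $Y_0$ is not constant. By Fatou's lemma, the lower limit of the last integral is therefore almost surely at least a positive constant. This contradicts tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(i)]
Let $K_n$ be the Fej\'er kernel, and put $\sigma_n^2(g)=\int(K_n*f_U)g$. Condition \eqref{eq:V} says that $\sigma_n^2(f_V)\to\int f_Uf_V<\infty$. Recall that $K_n*f_U\to f_U$ almost everywhere and in $L^1$. If $V'$ is independent of $U$ and has spectral density $g$, then
\begin{equation}\label{eq:var}
\E\Big\|\sum_{j=1}^nU_j\otimes V'_{j+h}\Big\|^2=n\sigma_n^2(g).
\end{equation}

\emph{Approximation of $V$.} Let $\mathcal K$ be the space of square-integrable, $\mathcal F_0$-measurable elements with conditional mean zero given $\mathcal F_{-1}$. By regularity, $V_0=\sum_{l\in\Z}d_l\circ T^l$ with $d_l\in\mathcal K$, and the terms are orthogonal. Put $D(\lambda)=\sum_le^{il\lambda}d_l$, an $L^2$ function with values in the complexification of $\mathcal K$. Parseval's identity gives $f_V=\|D\|^2$. The same argument and the Riemann--Lebesgue lemma show that $T$ is mixing on $\bigvee_k\mathcal F_k$.

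Fix $\varepsilon>0$. As $\int f_U\|D\|^2<\infty$, there is a trigonometric polynomial $D'(\lambda)=\sum_{|l|\le L}e^{il\lambda}d_l'$ with $\int f_U\|D-D'\|^2<\varepsilon$. Since $f_U$ is even, replacing $D'(\lambda)$ by $(D'(\lambda)+\overline{D'(-\lambda)})/2$ does not increase the error. So we may take $d_l'\in\mathcal K$. Let $V_j'=\sum_ld_l'\circ T^{j+l}$. Then $V-V'$ has spectral density $\|D-D'\|^2$, and
\[
(K_n*f_U)\|D-D'\|^2\le2(K_n*f_U)\big(f_V+\sup\|D'\|^2\big).
\]
The right side converges almost everywhere, and by \eqref{eq:V} its integral converges to the integral of the limit. The generalized dominated convergence theorem and \eqref{eq:var} give
\begin{equation}\label{eq:approx}
\lim_n\frac1n\E\Big\|\sum_{j=1}^nU_j\otimes(V_{j+h}-V'_{j+h})\Big\|^2=\int f_U\|D-D'\|^2<\varepsilon .
\end{equation}

\emph{The martingale.} Up to boundary terms that are bounded in $L^2$,
\[
\sum_{j=1}^nU_j\otimes V'_{j+h}=\sum_{k=1}^nm_{k,h},\qquad m_{k,h}=\sum_{|l|\le L}U_{k-h-l}\otimes(d_l'\circ T^k).
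\]
For finitely many lags, the vectors $(m_{k,h})_h$ are stationary martingale differences for the filtration $\sigma(U)\vee\mathcal F_k$ on the product space. They are ergodic, because the product of an ergodic and a mixing system is ergodic. By (F6), \eqref{eq:approx} and (F5), the family $n^{-1/2}\sum_{j\le n}U_j\otimes V_{j+h}$ is asymptotically Gaussian. Its covariances are the Ces\`aro means of \eqref{eq:cov}.

\emph{The centering term.} By \eqref{eq:dec}, it remains to show that
\[
n\E\|\bar U_n\otimes\bar V_n\|^2=\frac1n\int K_nf_U\int K_nf_V\to0 .
\]
Write $f_V=\min(f_V,L)+g_L$. The bounded part contributes at most $(L/n)\int K_nf_U\to0$. Let $P_r$ be the Poisson kernel with $r=1-1/n$. For $|x|\le\pi$, $P_r(x)$ is of exact order $n/(1+n^2x^2)$, and $K_n\le CP_r$. At least one of two points $x,y$ of the circle is at distance $|x-y|/2$ or more from $0$. Hence $K_n(x)K_n(y)\le CnP_r(x-y)$, and
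\[
\frac1n\int K_nf_U\int K_ng_L\le C\int(P_r*f_U)g_L .
\]
Subtracting the bounded part from \eqref{eq:V} gives $\sigma_n^2(g_L)\to\int f_Ug_L$. Ces\`aro summability implies Abel summability, so the right side tends to $C\int f_Ug_L$. This tends to zero as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(ii)]
Call the two functions $f_U$ and $g$. Neither vanishes almost everywhere. Let $U$ be Gaussian with spectral density $f_U$; it is a moving average of an i.i.d.\ sequence and hence regular. Fatou's lemma gives $\liminf_n\sigma_n^2(g)\ge\int f_Ug$. As \eqref{eq:V} fails, $\limsup_n\sigma_n^2(g)$ is therefore infinite or larger than $\int f_Ug$. On the other hand, $\sigma_n^2(g\one_{\{g\le L\}})\to\int_{\{g\le L\}}f_Ug$. So there is $c>0$ with
\[
\limsup_n\sigma_n^2(g\one_{\{g>L\}})/\sigma_n^2(g)>c\qquad\text{for every }L .
\]
By induction and monotone convergence, we find $n_i\uparrow\infty$ and $0=L_0<L_1<\dots\uparrow\infty$ such that $g_i=g\one_{\{L_{i-1}<g\le L_i\}}$ satisfies $\sigma_{n_i}^2(g_i)\ge c\,\sigma_{n_i}^2(g)$.

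Let $a_{i,k}$ be the Fourier coefficients of $\sqrt{g_i}$, and let $\epsilon_{i,k}$ be i.i.d.\ standard normal. Let $(\nu_{i,k})_k$ be the stationary chain on $\{0,2\}$ that at each step is redrawn by a fair coin with probability $\theta_i>0$, and otherwise keeps its value. The chains, the $\epsilon_{i,k}$ and $U$ are independent. Put
\[
V_j=\sum_i\sum_ka_{i,j-k}\sqrt{\nu_{i,k}}\,\epsilon_{i,k}.
\]
This is a stationary function of an i.i.d.\ sequence, so it is regular. Its spectral density is $\sum_ig_i=g$. Given $U$ and the chains, $\sum_{j\le n}U_jV_j$ is centered normal with variance
\[
\Xi_n=\sum_i\sum_k\nu_{i,k}\Big(\sum_{j=1}^nU_ja_{i,j-k}\Big)^2,\qquad\E\Xi_n=n\sigma_n^2(g).
\]
Let $\Upsilon_i=\sum_k(\sum_{j\le n_i}U_ja_{i,j-k})^2$. Then $c\E\Xi_{n_i}\le\E\Upsilon_i\le\E\Xi_{n_i}$. For each $k$, $\E|\nu_{i,k}-\nu_{i,0}|\to0$ as $\theta_i\to0$. By dominated convergence we can choose $\theta_i$ so small that
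\[
\E\big|\Xi_{n_i}-\Xi_i'-\nu_{i,0}\Upsilon_i\big|\le\E\Upsilon_i/i,
\]
where $\Xi_i'$ collects the terms of $\Xi_{n_i}$ whose first index differs from $i$.

Suppose that $c_n^{-1}\sum_{j\le n}U_jV_j$ is asymptotically standard normal. Characteristic functions show that $\Xi_n/c_n^2\to1$ in probability. So $c_n^2=O(\E\Xi_n)$, and
\[
\big(\Xi_i'+\nu_{i,0}\Upsilon_i-c_{n_i}^2\big)/\E\Upsilon_i\to0\quad\text{in probability}.
\]
The fair coin $\nu_{i,0}$ is independent of $(\Xi_i',\Upsilon_i)$. Conditioning on its two values and subtracting gives $\Upsilon_i/\E\Upsilon_i\to0$ in probability. But $\Upsilon_i$ is a nonnegative Gaussian quadratic form, so $\E\Upsilon_i^2\le3(\E\Upsilon_i)^2$. This contradicts the Paley--Zygmund inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Recall that $n\Delta_{n,h}$ has the law of $(n-h)\Delta_{n-h,0}$. By Proposition~\ref{prop:hermite}, uniformly in $h$,
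\[
\E\|n\Delta_{n,h}\|^2\le2n\sum_{|k|<n}|\gamma_X(k)\gamma_Y(k)|+2\sum_{|k|<n}|\gamma_X(k)|\sum_{|k|<n}|\gamma_Y(k)|\le Cb_n .
\]
The lags $h>m$ thus contribute at most $C\sum_{h>m}|a_h|$ to the normalized statistic in $L^1$, uniformly in $n$. By Fatou's lemma the same is true of the limit. Now apply Theorem~\ref{thm:main} and Theorem 3.2 of \citet{Billingsley}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
We verify \eqref{eq:V}, which is symmetric in $U$ and $V$. If $\gamma_Y$ is summable, then $f_V$ is bounded, and \eqref{eq:V} follows from the $L^1$ convergence of $K_n*f_U$. If neither function is summable, we may assume $0<\delta_X\le\delta_Y\le1$. Choose $a$ with $\max(0,\frac12-\delta_X)<a<\delta_Y-\frac12$. Then $f_U$ and $f_V$ belong to the Sobolev spaces $H^{-a}$ and $H^a$ on the circle.

The squared $H^a$ norm of $g$ is equivalent to $\int g^2+\iint|g(x)-g(y)|^2|x-y|^{-1-2a}$. By dominated convergence, $g_L=(f_V-L)^+$ therefore tends to zero in $H^a$. For every $L$,
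\[
\limsup_n\sigma_n^2(f_V)\le\int f_U\min(f_V,L)+\|f_U\|_{H^{-a}}\|g_L\|_{H^a}<\infty .
\]
Letting $L\to\infty$, and using Fatou's lemma for the lower bound, we obtain \eqref{eq:V}. Theorem~\ref{thm:clt}(i) gives the limit of $\sqrt n\,\Delta_{n,h}$. Its proof also shows that $\E\|n\Delta_{n,0}\|^2\le Cn$, so the limit of $nT_n$ follows as in the preceding proof.
\end{proof}

\end{document}
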